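\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Wa}{\widehat{W}}
\newcommand{\ra}{\widehat{\rho}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Spec}{Spec}
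\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Ideal Zeta Functions of Rational Double Points]{Ideal zeta functions of rational double points in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the ideals of each finite colength in an arbitrary rational double point with finite residue field. The singularity may have mixed characteristic, it may be wild, and Frobenius may permute its exceptional curves. The generating function is an infinite product times a specialisation of a Weyl-Kac numerator, and it depends only on the residue field and the Dynkin diagram with its Frobenius action. As applications we extend the Euler characteristic formula of Gyenge-N\'emethi-Szendr\H{o}i and Nakajima to every positive characteristic, and we compute the ideal zeta function of every minimal Weierstrass equation over $\Z$.
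\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ideal Zeta Functions}
Let $R$ be a complete Noetherian local ring with residue field $k=\F_q$. Its \textit{ideal zeta function} is
\[
\zeta_R(t):=\sum_{I\subset R}t^{\len(R/I)},
\]
where the sum is over ideals of finite colength. If $R$ contains $k$ then the coefficients count the points of the punctual Hilbert schemes $\Hilb^n(R)$. If $R$ has mixed characteristic then $\zeta_R$ is a typical Euler factor in the Dirichlet series that counts the ideals of a ring of finite type over $\Z$.

Lustig \cite{Lustig} proved that every \textit{regular} $R$ of dimension two has
\begin{equation}\label{Lustig}
\zeta_R(t)=\prod_{m>0}\frac{1}{1-q^{m-1}t^m}.
\end{equation}
The next case to consider is that of rational double points. Over $\C$ these are the quotients $\C^2/G$ with $G\subset \mathrm{SL}_2(\C)$ finite, and the Euler characteristics of their Hilbert schemes are given by
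\begin{equation}\label{GNS}
\sum_{n\geq0}e\big(\Hilb^n(R)\big)t^n=\prod_{m>0}\frac{1}{(1-t^m)^{r+1}}\sum_{\mu\in Q}\exp\Big(\frac{2\pi i\,(\rho,\mu)}{h+1}\Big)\,t^{|\mu|^2/2}.
\end{equation}
Here $Q$, $r$, $\rho$ and $h$ are the root lattice, rank, Weyl vector and Coxeter number of the Dynkin diagram. Type $A$ was studied by Dijkgraaf-Su{\l}kowski \cite{DS} and Toda \cite{Toda}. Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} proved (\ref{GNS}) in types $A$ and $D$ and conjectured it in general. Nakajima \cite{Nak} proved their conjecture.

The proofs in \cite{GNS,Nak} start from the presentation $\C^2/G$, which has no counterpart in general. In characteristics $2$, $3$ and $5$ a Dynkin diagram can belong to several non-isomorphic singularities, and some of these are not even quasi-homogeneous \cite{Artin_p}. A ring such as $\Z_p[\![x,y]\!]/(xy-p^{r+1})$ has no ground field at all. The purpose of this article is to determine $\zeta_R$ for all such rings. We do not know of an earlier treatment in mixed characteristic or for the wild singularities, even of the Euler characteristics.

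\subsection{The Formula for Rational Double Points}\label{results_section}

\begin{definition}
A \textit{rational double point} is a complete normal Gorenstein local ring $R$ of dimension two which is not regular, and whose minimal resolution $Y\rightarrow \Spec R$ has $H^1(Y,\O_Y)=0$.
\end{definition}

Over $\bar k$ the exceptional curves $E_1,\ldots,E_r$ form a Dynkin diagram of type $A$, $D$ or $E$ \cite{Artin_rat,Lipman}. Frobenius acts by an automorphism $\sigma$ of this diagram, and hence of $Q$. We extend $\sigma$ to the affine diagram by fixing the vertex $0$.

Let $\alpha_0,\ldots,\alpha_r$ be the simple affine roots, $\Wa$ the affine Weyl group, $\Lambda_0$ the highest weight of the basic representation and $\ra=h\Lambda_0+\rho$. The fixed subgroup $\Wa^\sigma$ is a Coxeter group. It has one generator $s_O$ for each $\sigma$-orbit $O$ of vertices, namely the longest element in the Weyl group of $O$. Let $\varepsilon$ be its sign character. For $w\in\Wa^\sigma$ we write
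\[
v(w):=(\Lambda_0+\ra)-w(\Lambda_0+\ra)=\sum_{i=0}^r v_i(w)\,\alpha_i,\qquad \hgt v(w):=\sum_{i=0}^r v_i(w),
\]
and we define
\[
\Theta(q,t):=\sum_{w\in\Wa^\sigma}\varepsilon(w)\,t^{v_0(w)}\,(qt)^{\hgt v(w)}.
\]
When $\sigma=1$ this is the normalised Weyl-Kac numerator of the basic representation, evaluated at $e^{-\alpha_0}=qt^2$ and $e^{-\alpha_i}=qt$ for $i\neq0$.

\begin{mainTheorem}\label{thmA}
The ideal zeta function of any rational double point $R$ with residue field $\F_q$ is:
\[
\zeta_R(t)=\Theta(q,t)\prod_{m>0}\frac{1}{(1-q^{m-1}t^m)\,\det(1-q^mt^m\sigma\,|\,Q)}.
\]
\end{mainTheorem}

The series always begins $1+t+(1+q+q^2)t^2$. Some further coefficients are given in the following table, where a left superscript records the order of $\sigma$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
\mbox{Type}&t^3&t^4\\\hline
A_1&1+q+2q^2+q^3&1+q+2q^2+3q^3+2q^4\\
A_2&1+q+2q^2+2q^3&1+q+2q^2+4q^3+3q^4\\
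{}^2A_2&1+q+2q^2&1+q+2q^2+2q^3+q^4\\
D_4&1+q+2q^2+q^3&1+q+2q^2+3q^3+4q^4\\
{}^3D_4&1+q+2q^2+q^3&1+q+2q^2+3q^3+q^4\\\hline
\end{array}
\]

In particular, counting ideals cannot separate Artin's forms of a given diagram. For $\ell$-adic Euler characteristics this gives the following.

\begin{mainCorollary}\label{corB}
Formula (\ref{GNS}) holds for every rational double point over an algebraically closed field of any characteristic $p>0$.
\end{mainCorollary}

Mixed characteristic and non-trivial $\sigma$ both occur for elliptic curves. Let $f\in\Z[x,y]$ be a global minimal Weierstrass polynomial of an elliptic curve $C/\Q$. The scheme $\Spec\Z[x,y]/(f)$ has one singular point for each prime $p$ where the minimal regular model has a reducible fibre, and this point is a rational double point (see \cite[\S9.4]{Liu} and \cite{Conrad}). Its diagram is formed by the components that miss the zero section. We denote the associated data by $\Theta_p$, $Q_p$ and $\sigma_p$.

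\begin{mainCorollary}\label{corC}
For $\mathrm{Re}(s)>2$, the Dirichlet series counting the ideals of $\Z[x,y]/(f)$ by index is:
\[
\prod_{m>0}\frac{\zeta(ms-m)}{L(C,ms-m+1)}\cdot\prod_{p}\frac{\Theta_p(p,p^{-s})}{\prod_{m>0}\det(1-p^{m-ms}\sigma_p\,|\,Q_p)},
\]
where $p$ runs over the primes with reducible fibre. It has a simple pole at $s=2$. If $c$ is the residue, then the number of ideals of index at most $X$ is asymptotic to $\frac{c}{2}X^2$.
\end{mainCorollary}

The proofs of both corollaries are in section \ref{appendix}.

\subsection{Notation}
Until section \ref{appendix}, $(R,\m,k)$ is as in theorem \ref{thmA} and $E\subset Y$ is the reduced exceptional locus. We fix a finite extension $k'/k$ over which all the $E_i$ are defined. A prime, as in $Y'$, denotes base change to the unramified extension $R'$ with residue field $k'$. Lengths are taken over $R$ (over $R'$ after base change), so a module of length $n$ has $q^n$ elements.

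We identify $E_i$ with $\alpha_i$. Then $(\,,)$ is minus the intersection form, and the divisors on $Y$ supported on $E$ form the lattice $Q^\sigma$. The highest root is $\theta$, and $\delta=\alpha_0+\theta$. Modules over non-commutative rings are right modules.

\subsection{Future}
We use the Gorenstein hypothesis through the triviality of the canonical bundle of $Y$. It is needed both for the cancellation in section \ref{total_section} and for the vanishing of obstructions in section \ref{technique_section}. Other rational singularities in mixed characteristic would require a replacement for each of these steps.

\section{Overview of the Computation}

\subsection{Outline of the Method}
We count a larger set than the set of ideals, with a weight chosen to compensate for the difference. The steps are:
\begin{enumerate}[label={\arabic*)}]
\item Introduce \textit{perverse ideals} $N$ on $Y$. Each has a class $\mu(N)\in Q^\sigma$ and determines an ideal $H^0(N)\subset R$. The fibres of $N\mapsto H^0(N)$ are described in section \ref{push_section}.
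\item Count all perverse ideals by comparing them with torsion-free sheaves on $Y$. This is done in section \ref{total_section}.
\item Count each fibre. No torus need act on $R$ or on the fibre, but one does act after passing to an associated graded algebra. We show in section \ref{technique_section} that its fixed points determine the count, and we relate them to a complex quiver variety.
\item Find a weight, depending only on $\mu(N)$, whose sum over every fibre is $1$. This is done in section \ref{final_section} using Demazure operators.
\end{enumerate}

\begin{remark}
Over $\C$ the perverse ideals are the $G$-invariant ideals of $\C[\![x,y]\!]$, and the plan in steps 1) and 4) is due to Nakajima \cite{Nak}. He identifies the fibres with quiver varieties and proves the $q=1$, $\sigma=1$ case of step 4) as a statement about quantum dimensions. Step 2) is a Hall algebra argument of the kind used in \cite{Bridgeland_Hall,Calabrese}. Step 3) adapts Iarrobino's stratification of the punctual Hilbert scheme of the plane \cite{Iarrobino}, and it is this step that removes the restrictions on the characteristic. For $\sigma=1$ the identity in step 4) is closely related to the Gaussian constant term identities for $q$-Hermite polynomials in \cite{CF}.
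\end{remark}

\subsection{Review of Sheaves on the Resolution}
We recall from \cite{Artin_rat,Lipman} that $Y$ is projective over $R$, that $\omega_Y\cong\O_Y$, and that $\m\O_Y=\O_Y(-F)$ where the fundamental cycle $F$ has class $\theta$. All coherent sheaves have $H^2=0$, so globally generated sheaves have $H^1=0$.

Let $G$ and $K$ be bounded complexes of coherent sheaves with $K$ supported on $E$, and let $[K]\in Q^\sigma$ be the $1$-cycle of $K$. Write $\chi(G,K)=\sum(-1)^i\len\Ext^i(G,K)$. Duality and Riemann-Roch read:
\begin{align}
\len\Ext^i(G,K)&=\len\Ext^{2-i}(K,G),\label{duality}\\
\chi(G,K)&=\mathrm{rk}(G)\,\chi(K)-c_1(G)\cdot[K].\label{RR}
\end{align}
The first combines Grothendieck duality for $Y\rightarrow\Spec R$ with local duality on $R$. The second reduces by additivity to Riemann-Roch on the components of $E$.

\begin{re}
Let $\Per(Y)$ be Bridgeland's category of perverse coherent sheaves \cite{Bridgeland_flops}. Its objects are the complexes $G$ with cohomology in degrees $-1$ and $0$ such that $\mathcal{H}^{-1}(G)$ has no non-zero sections and $\mathcal{H}^0(G)$ is globally generated. By \cite[\S\S3.1--3.2]{VdB}, which allow any Noetherian affine base, $\Per(Y)$ has a projective generator $\mathcal{M}$ which is a vector bundle with $\O_Y$ as a summand. With $A:=\End(\mathcal{M})$, the functor $R\Hom(\mathcal{M},-)$ is a derived equivalence identifying $\Per(Y)$ with the finitely generated $A$-modules. The objects of finite length are those supported on $E$.

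We discard repeated summands of $\mathcal{M}$ and let $J$ be the radical of $A$. Then $A/J$ is a product of finite fields, and the same is true for $A'$. Let $e_0$ be the idempotent of $\O_Y$, so that $e_0Ae_0=R$. We denote by $\mathcal{C}$ the Serre subcategory of modules $M$ with $Me_0=0$. Its objects are the shifts $K[1]$ of sheaves with $H^0(K)=H^1(K)=0$, and they have finite length.
\end{re}

The next lemma is a form of the McKay correspondence (compare \cite[\S3.5]{VdB}). We include a proof that needs no ground field.

\begin{lemma}\label{simples}
The simple objects of $\Per(Y')$ are $S_0=\O_{F'}$ and $S_i=\O_{E_i}(-1)[1]$ for $1\leq i\leq r$. If $P_i$ is the projective cover of $S_i$, then the minimal resolution of $S_i$ is
\begin{equation}\label{resolution}
0\longrightarrow P_i\overset{d_2}{\longrightarrow}\bigoplus_{j\sim i}P_j\overset{d_1}{\longrightarrow}P_i\longrightarrow S_i\longrightarrow0,
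\end{equation}
where the sum is over the edges at $i$ in the affine diagram. Moreover, $\Ext^2(S_i,A')$ has length one.
\end{lemma}
\begin{proof}
A non-zero object $K[1]$ of $\mathcal{C}'$ has $[K]$ non-zero and effective, so $S_1,\ldots,S_r$ are simple. Suppose $K[1]\in\mathcal{C}'$ is simple. Since $|[K]|^2>0$, some $i\geq1$ has $\chi(S_i,K[1])=(\alpha_i,[K])>0$. By (\ref{duality}) there is a non-zero map between $S_i$ and $K[1]$ in one direction, so they are isomorphic.

The only remaining simple object is the top of the indecomposable projective $\O_{Y'}$. The sheaf $\m\O_{Y'}$ is globally generated, so $\O_{F'}$ is a quotient of $\O_{Y'}$ in $\Per(Y')$ and $H^0(\O_{F'})=k'$. The radical of $\O_{F'}$ therefore lies in $\mathcal{C}'$. It is zero because $\Hom(K[1],\O_{F'})=0$ for every sheaf $K$.

We have $\End(S_i)=k'$, and (\ref{RR}) shows that $\chi(S_i,S_j)$ is the affine Cartan matrix. Together with (\ref{duality}) this determines the lengths of all $\Ext^l(S_i,S_j)$, giving (\ref{resolution}). The last claim follows from (\ref{duality}), since $\Hom(A',S_i)$ has length one.
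\end{proof}

\subsection{Pushing Forward to the Singularity}\label{push_section}

\begin{definition}
A \textit{framed sheaf} is a coherent sheaf $N$ on $Y$ with a trivialisation $N|_{Y\setminus E}\cong\O_{Y\setminus E}$. This gives a map $\iota:H^0(N)\rightarrow R$. We define $\mu(N)\in Q^\sigma$ and $n(N)\in\Z$ by
\[
\det N=\O_Y(-\mu(N)),\qquad n(N)=\len(\mathrm{coker}\,\iota)-\len(\ker\iota)+\len H^1(N).
\]
A \textit{perverse ideal} is a subobject of $\O_Y$ in $\Per(Y)$ whose quotient has finite length.
\end{definition}

If $N$ is an extension, in either order, of a framed sheaf $N_1$ and a sheaf $K$ supported on $E$, then
\begin{equation}\label{additive}
\mu(N)=\mu(N_1)-[K]\qquad\mbox{and}\qquad n(N)=n(N_1)-\chi(K).
\end{equation}

\begin{lemma}\label{perverse_ideals}
Perverse ideals correspond to isomorphism classes of globally generated framed sheaves whose torsion subsheaf has no non-zero sections. For these $n(N)=\len(R/H^0(N))$.
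\end{lemma}
\begin{proof}
If $N\subset\O_Y$ has quotient $G$ then $N$ is a sheaf, and there is an exact sequence
\[
0\rightarrow\mathcal{H}^{-1}(G)\rightarrow N\rightarrow\O_Y\rightarrow\mathcal{H}^0(G)\rightarrow0.
\]
So $N$ has the stated properties. Conversely, the framing of a globally generated sheaf extends to a map $N\rightarrow\O_Y$, because sections are sent to $R$. The kernel is the torsion of $N$, so the cone is perverse. Finally, $\iota$ is injective and $H^1(N)=0$.
\end{proof}

Let $\lambda\in Q^\sigma$ be dominant. We write $P_\lambda$ for the projective $A$-module with $P_\lambda'\cong\bigoplus_{i\geq1}P_i^{\oplus(\lambda,\alpha_i)}$. The \textit{dimension vector} of $K[1]\in\mathcal{C}$ is $[K]$; its coefficients are the multiplicities of the $S_i$ after base change. We define $f_\lambda(\mu)$ to be the number of quotients of $P_\lambda$ that lie in $\mathcal{C}$ and have dimension vector $\lambda-\mu$.

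\begin{lemma}\label{fibre_lemma}
For each ideal $I\subset R$ of finite colength there is a dominant $\lambda\in Q^\sigma$ such that, for all $\mu$, exactly $f_\lambda(\mu)$ perverse ideals have $H^0(N)=I$ and $\mu(N)=\mu$.
\end{lemma}
\begin{proof}
In terms of modules we have $\O_Y=e_0A$ and $H^0(N)=Ne_0$. The largest submodule with $Ne_0=I$ is
\[
N_I:=\{x\in e_0A~|~xAe_0\subset I\},
\]
and it has finite colength. The perverse ideals with $H^0(N)=I$ are the $N\subset N_I$ with $N_I/N\in\mathcal{C}$. Put $\lambda=\mu(N_I)$. By (\ref{additive}) the dimension vector of $N_I/N$ is $\lambda-\mu(N)$.

By maximality, $e_0A/N_I$ has no non-zero submodule in $\mathcal{C}$. So for $M\in\mathcal{C}$, equation (\ref{duality}) gives
\[
\Ext^l(N_I,M)=\Ext^{l+1}(e_0A/N_I,M)=0\qquad(l\geq1).
\]
Hence $\Hom(N_I,-)$ is exact on $\mathcal{C}$, and by (\ref{RR}) we have $\len\Hom(N_I',S_i)=(\lambda,\alpha_i)$ for $i\geq1$. Thus $\lambda$ is dominant, and $P_\lambda$ is the projective cover of the largest semisimple quotient of $N_I$ in $\mathcal{C}$.

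Lift this cover to a map $P_\lambda\rightarrow N_I$. The induced map $\Hom(N_I,M)\rightarrow\Hom(P_\lambda,M)$ is bijective for simple $M\in\mathcal{C}$, and so by exactness for all $M\in\mathcal{C}$. A map to $M$ is surjective if and only if its composite with each simple quotient of $M$ is non-zero. So surjections correspond to surjections, and $N_I$ and $P_\lambda$ have the same quotients in $\mathcal{C}$.
\end{proof}

\section{Counting the Perverse Ideals}\label{total_section}

\subsection{Torsion-Free Sheaves}
We denote the infinite product in theorem \ref{thmA} by $Z_Y(t)$.

\begin{lemma}\label{tf_count}
Summing over torsion-free framed sheaves gives:
\[
\sum_Nt^{n(N)}e^{\mu(N)}=Z_Y(t)\sum_{\mu\in Q^\sigma}t^{|\mu|^2/2}e^\mu.
\]
\end{lemma}
\begin{proof}
These sheaves are the $I_Z(-\mu)$ with $\mu\in Q^\sigma$ and $Z$ a finite subscheme supported on $E$. By (\ref{additive}) and adjunction, $n(I_Z(-\mu))=|\mu|^2/2+\len H^0(\O_Z)$. Applying (\ref{Lustig}) at each closed point of $Y$ shows that the subschemes $Z$ are counted by $\prod_{m>0}Z(E,q^{m-1}t^m)$, where $Z(E,x)$ is the Weil zeta function. Geometrically $E$ is a tree of projective lines, so $Z(E,x)^{-1}=(1-x)\det(1-qx\sigma\,|\,Q)$.
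\end{proof}

\subsection{Comparison with Perverse Ideals}

\begin{lemma}\label{total_count}
For each pair $(\mu,n)$ there are as many perverse ideals with these invariants as there are torsion-free framed sheaves.
\end{lemma}
\begin{proof}
Let $\mathcal{F}$ be the class of sheaves $K$ supported on $E$ with $H^0(K)=0$. For these $K[1]$ is a finite $A$-module, whose composition factors are determined by $[K]$ and $\chi(K)$. So only finitely many $K\in\mathcal{F}$ have given invariants, and we can define
\[
\Phi:=\sum_{K\in\mathcal{F}}\frac{q^{|[K]|^2/2}}{|\Aut K|}\,t^{-\chi(K)}e^{-[K]}.
\]
We work with power series in $t$ in which each coefficient is a formal sum of $e^\mu$ supported on finitely many translates of the negative root cone. The series $\Phi$ is invertible in this ring. The generating series of perverse ideals also lies in it, because $\O_Y/N$ is a finite module and lemma \ref{simples} gives $\mu(N)\leq n(N)\theta$.

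For a framed sheaf put $a(N)=n(N)-|\mu(N)|^2/2$ and $\mathrm{wt}(N)=q^{-a(N)}t^{n(N)}e^{\mu(N)}$. In the situation of (\ref{additive}), equation (\ref{RR}) gives
\begin{equation}\label{a_change}
a(N)=a(N_1)-\chi(N_1,K)-|[K]|^2/2.
\end{equation}
We compute $\Sigma:=\sum\mathrm{wt}(N)/|\Aut N|$ in two ways. Here the sum is over framed sheaves with torsion in $\mathcal{F}$, and automorphisms preserve the framing.
\begin{enumerate}[label={\arabic*)}]
\item Each $N$ has a unique sequence $0\rightarrow K\rightarrow N\rightarrow N_1\rightarrow0$ with $K\in\mathcal{F}$ and $N_1$ torsion-free. Since $\Hom(K,N_1)=0$ we have $\Ext^2(N_1,K)=0$.
\item Let $N_1\subset N$ be the subsheaf generated by $H^0(N)$. It is a perverse ideal by lemma \ref{perverse_ideals}, and $K=N/N_1$ lies in $\mathcal{F}$ because $H^1(N_1)=0$. Every extension $0\rightarrow N_1\rightarrow N\rightarrow K\rightarrow0$ of some $K\in\mathcal{F}$ by a perverse ideal arises in this way. Since $\Hom(N_1,K)=0$ we have $\Ext^2(K,N_1)=0$.
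\end{enumerate}
In both cases $N_1$ has no non-zero map to its own torsion, so $\Aut N_1$ is trivial. For fixed $N_1$ and $K$, the extensions counted with weight $1/|\Aut N|$ therefore have total mass
\[
\frac{|\Ext^1|}{|\Hom|\,|\Aut K|}=\frac{q^{-\chi(N_1,K)}}{|\Aut K|},
\]
where in case 2) we have used $\chi(K,N_1)=\chi(N_1,K)$. By (\ref{a_change}),
\[
\Phi\sum_{N_1\text{ torsion-free}}\mathrm{wt}(N_1)=\Sigma=\Phi\sum_{N_1\text{ perverse ideal}}\mathrm{wt}(N_1).
\]
The result follows on cancelling $\Phi$.
\end{proof}

\section{Techniques for Counting the Fibres}\label{technique_section}

In type $A_1$ the category $\mathcal{C}$ is semisimple and $f_\lambda(\mu)$ counts the points of a Grassmannian. We exclude this case in sections \ref{graded_section} and \ref{lifting_section}, so that the affine diagram has no multiple edges. A subscript $m$ on $\Hom$ or $\Ext$ of graded modules denotes the part that raises degrees by $m$.

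\subsection{The Associated Graded Algebra}\label{graded_section}
Choose a field and a non-zero scalar $c_{ij}$ for each ordered pair of adjacent vertices of the affine diagram. Let $\widehat\Pi_c$ be the path algebra with idempotents $e_i$ and degree one arrows $x_{ij}=e_ix_{ij}e_j$, modulo the relations
\[
\sum_{j\sim i}c_{ij}\,x_{ij}x_{ji}=0\qquad(0\leq i\leq r).
\]
We denote the adjacency matrix of the affine diagram by $\mathsf{C}$.

\begin{lemma}\label{vanishing}
The following are true.
\begin{enumerate}[label={\arabic*)}]
\item The matrix Hilbert series of $\widehat\Pi_c$ is $\mathsf{H}(s)=(1-\mathsf{C}s+s^2)^{-1}$.
\item Let $\bar P$ be a finitely generated graded projective $\widehat\Pi_c$-module generated in degree $0$, and $M_0=\bar P/N_0$ a finite-dimensional graded quotient. Then $\Ext^1(N_0,M_0)_m=0$ for all $m\geq0$. The dimension of $\Hom(N_0,M_0)_{>0}$ depends only on the graded dimension vectors of $\bar P$ and $M_0$.
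\end{enumerate}
\end{lemma}
\begin{proof}
If the diagram is a tree then rescaling arrows and relations turns $\widehat\Pi_c$ into the preprojective algebra, and 1) is proved over any field in \cite{EE}. Otherwise the diagram is a cycle. The relations then move clockwise arrows past anticlockwise ones, with no overlaps. So a basis is given by the paths that first run clockwise and then anticlockwise. These are counted by $(1-\mathsf{X}s)^{-1}(1-\mathsf{X}^{-1}s)^{-1}$, where $\mathsf{X}$ is the cyclic shift and $\mathsf{C}=\mathsf{X}+\mathsf{X}^{-1}$.

For 2), write $\bar P_i=e_i\widehat\Pi_c$. The presentation of the algebra gives an exact sequence
\[
\bar P_i(-2)\longrightarrow\bigoplus_{j\sim i}\bar P_j(-1)\longrightarrow\bar P_i\longrightarrow S_i\longrightarrow0,
\]
and by 1) the first map is injective. Since every $c_{ij}$ is non-zero, $\Ext^2(S_i,\bar P)$ is concentrated in degree $-2$. The module $M_0$ is an iterated extension of simples in degrees $\geq0$. So it has projective dimension at most two, and $\Ext^2(M_0,\bar P)$ lies in degrees $\leq-2$. Hence so does its quotient $\Ext^2(M_0,M_0)=\Ext^1(N_0,M_0)$. It follows that $\dim\Hom(N_0,M_0)_{>0}$ is an Euler characteristic, which proves the last claim.
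\end{proof}

Let $B:=\bigoplus_{m\geq0}J^m/J^{m+1}$. As $\m A\subset J$, this is a $k$-algebra even when $R$ has mixed characteristic. Its base change $B'=B\otimes_kk'$ is the associated graded algebra of $A'$.

\begin{lemma}\label{grA}
There is an isomorphism $B'\cong\widehat\Pi_c$ for some choice of $c$.
\end{lemma}
\begin{proof}
Let $x_{ij}\in B'_1$ be the classes of the entries of $d_1$ in (\ref{resolution}). They form a basis of $B_1'$. The entries of $d_2$ then have classes $c_{ij}x_{ji}$ for some scalars $c_{ij}$. Since $\Ext^2(S_i,A')$ has length one, these entries generate the radical of the left module $A'e_i$, so each $c_{ij}$ is non-zero. From $d_1d_2=0$ we obtain a surjection $\widehat\Pi_c\rightarrow B'$. In particular the matrix Hilbert series $\mathsf{G}$ of $B'$ satisfies $\mathsf{G}\leq\mathsf{H}$ coefficientwise.

For the converse we use the Golod-Shafarevich argument. The map $d_1$ sends $\bigoplus P_jJ^m$ onto $P_iJ^{m+1}$, so the sequence
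\[
P_i/P_iJ^{m-1}\longrightarrow\bigoplus_{j\sim i}P_j/P_jJ^m\longrightarrow P_i/P_iJ^{m+1}\longrightarrow S_i\longrightarrow0
\]
is exact for $m\geq0$, where $J^l=A$ for $l\leq0$. This gives
\[
(1-\mathsf{C}s+s^2)\frac{\mathsf{G}}{1-s}\geq\frac{1}{1-s}.
\]
Multiplying by $\mathsf{H}$, which has non-negative coefficients, gives $\mathsf{G}/(1-s)\geq\mathsf{H}/(1-s)$. Hence $\mathsf{G}=\mathsf{H}$ and the surjection is an isomorphism.
\end{proof}

\subsection{Lifting Graded Submodules}\label{lifting_section}
Let $P$ be a finitely generated projective $A$-module with the filtration $PJ^m$, and let $\bar P=\gr P$. A submodule $N\subset P$ of finite colength has an initial submodule $\gr N\subset\bar P$. The modules $P/N$ and $\bar P/\gr N$ have the same composition factors.

\begin{lemma}\label{lifting}
Let $M_0=\bar P/N_0$ be a finite graded quotient. The number of submodules $N\subset P$ of finite colength with $\gr N=N_0$ is $|\Hom_B(N_0,M_0)_{>0}|$.
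\end{lemma}
\begin{proof}
Consider the Rees ring $\widetilde A=\bigoplus_{d\in\Z}J^d$ and the module $\widetilde P=\bigoplus_{d\in\Z}PJ^d$. Let $u$ be the element $1$ placed in degree $-1$. It is central and acts injectively, and we have $\widetilde A/u=B$ and $\widetilde P/u=\bar P$.

Call a graded submodule $L\subset\widetilde P$ a \textit{lift of order $m$} if it contains $u^m\widetilde P$ and, for each $0\leq j<m$, the module $(L:u^j)=\{x~|~u^jx\in L\}$ has image $N_0$ in $\bar P$. There is one lift of order $1$.

Let $L$ have order $m$. If $u^jx\in L$ with $1\leq j<m$, then $x\in L+u\widetilde P$. Applying this repeatedly shows
\begin{equation}\label{saturated}
L\cap u\widetilde P=uL+u^m\widetilde P.
\end{equation}
Also $(L:u^{m-1})$ is the full preimage of $N_0$. So there is an exact sequence of graded $B$-modules
\[
0\longrightarrow M_0(m)\overset{u^m}{\longrightarrow}L/uL\longrightarrow N_0\longrightarrow0.
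\]
A lift $L^+$ of order $m+1$ with $L^+ +u^m\widetilde P=L$ must contain $uL$. For a graded submodule with $uL\subset L^+\subset L$, being such a lift says exactly that $L^+/uL$ is a complement to $M_0(m)$. These lifts therefore correspond to splittings of the sequence. Lemmas \ref{vanishing} and \ref{grA} give $\Ext^1_B(N_0,M_0)_m=0$, since this can be checked over $k'$. So there are exactly $|\Hom_B(N_0,M_0)_m|$ choices of $L^+$.

It remains to identify compatible sequences $(L_m)_{m\geq1}$ with submodules. A submodule $N$ gives the sequence $L_m=u^m\widetilde P+\bigoplus_d(N\cap PJ^d)$. Conversely, suppose $M_0$ vanishes in degrees $\geq b$. Then every lift equals $\widetilde P$ in degrees $\geq b$, so in each degree a compatible sequence is eventually constant. Let $L_\infty$ be its intersection. By (\ref{saturated}), $ux\in L_m$ implies $x\in L_{m-1}$, so $\widetilde P/L_\infty$ has no $u$-torsion. Hence $L_\infty=\bigoplus_d(N\cap PJ^d)$, where $N$ is its degree zero part. We have $N\supset PJ^b$ and $\gr N=N_0$, and the two constructions are inverse to each other.
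\end{proof}

\subsection{Relation between the Fibres and Quiver Varieties}
Let $\Pi$ be the preprojective algebra of the \textit{finite} diagram over $\Z$. As the diagram is bipartite we can write its relations as $\sum_{j\sim i}x_{ij}x_{ji}=0$, and then $\sigma$ acts by permuting the arrows. For $\lambda$ dominant, let $\mathfrak{L}(\lambda,\mu)$ be the projective $\Z$-scheme of quotient modules of $\bigoplus_i(e_i\Pi)^{\oplus(\lambda,\alpha_i)}$ with dimension vector $\lambda-\mu$. It carries tautological bundles $\mathcal{V}_1,\ldots,\mathcal{V}_r$. For $\lambda,\mu\in Q^\sigma$ the automorphism $\sigma$ acts on it and permutes these bundles. After dualising modules, $\mathfrak{L}(\lambda,\mu)(\C)$ is Nakajima's Lagrangian quiver variety \cite{Nak_KM,ST}.

Let $\mathfrak{g}$ be the simple Lie algebra of the diagram, with simple coroots $h_j$, and let $V$ be the basic representation of its affinisation. For $\mu\in Q$, let $V_\mu$ be the sum of the weight spaces with weights in $\Lambda_0+\mu+\Z\delta$. By \cite{FK} this is a Fock space. Its vacuum vector $\xi_\mu$ has weight $\Lambda_0+\mu-\frac12|\mu|^2\delta$, and spans the joint kernel of the operators $h_j\otimes z^m$ with $m>0$. For dominant $\lambda\in Q$ we set $D(\lambda):=U(\mathfrak{g}[z])\,\xi_\lambda$.

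\begin{theorem}[\cite{Varagnolo,KN,FL}]\label{cited}
There is an isomorphism
\[
\bigoplus_{\mu,i}H_i\big(\mathfrak{L}(\lambda,\mu)(\C),\C\big)\cong D(\lambda).
\]
The odd homology vanishes, and $H_{2i}$ corresponds to the weight $\Lambda_0+\mu-(\frac12|\mu|^2+i)\delta$. For $m>0$ the element $h_j\otimes z^m$ acts by cap product with a polynomial, independent of $j$, in the Chern classes of $\sum_l(\alpha_j,\alpha_l)\mathcal{V}_l$.
\end{theorem}

Here the action of $\mathfrak{g}[z]$ is the non-equivariant limit of Varagnolo's Yangian action \cite{Varagnolo}. Kodera and Naoi \cite{KN} identify the homology with the graded local Weyl module, and Fourier and Littelmann \cite{FL} identify that module with $D(\lambda)$.

\begin{lemma}\label{generated}
The ring $H^*(\mathfrak{L}(\lambda,\mu)(\C),\C)$ is generated by the classes through which the $h_j\otimes z^m$ act.
\end{lemma}
\begin{proof}
If $D(\lambda)\cap V_\mu$ is non-zero, then its socle as a module over the polynomial ring in the $h_j\otimes z^m$ is $\C\xi_\mu$. This line corresponds to $H_0$. So the dual module is generated by $1\in H^0$.
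\end{proof}

\begin{lemma}\label{fibre_count}
For $\lambda,\mu\in Q^\sigma$ with $\lambda$ dominant we have:
\[
f_\lambda(\mu)=\sum_iq^i\,\tr\big(\sigma\,\big|\,H^{2i}(\mathfrak{L}(\lambda,\mu)(\C),\Q)\big).
\]
\end{lemma}
\begin{proof}
In type $A_1$ both sides are the same Gaussian binomial coefficient, so assume $r\geq2$. Write $\mathfrak{L}=\mathfrak{L}(\lambda,\mu)$. The grading gives a $\mathbb{G}_m$-action on $\mathfrak{L}$, whose fixed locus $\mathfrak{L}^0$ parametrises graded quotients. At a point with quotient $M_0$ and kernel $N_0$ put $d=\dim\Hom(N_0,M_0)_{>0}$.

We may also regard $M_0$ as a quotient of a projective module over the affine algebra, and this does not change $d$. By lemma \ref{vanishing} part 1), the affine algebra with all $c_{ij}=1$ is flat over $\Z$. By part 2), deformations of graded quotients are unobstructed. So $\mathfrak{L}^0$ is smooth and projective over $\Z$, and it is a disjoint union of open and closed subschemes $\mathfrak{L}^0_d$ according to the value of $d$.

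By lemma \ref{grA}, and since the finite diagram is a tree, $B/Be_0B$ is a $k$-form of the graded algebra $\Pi\otimes\bar k$. The graded automorphisms of $\Pi\otimes\bar k$ that fix the vertices are the rescalings $x_{ij}\mapsto b_{ij}x_{ij}$ with $b_{ij}b_{ji}$ independent of the edge. They form a torus. By Lang's theorem, $B/Be_0B$ is therefore the twist of $\Pi\otimes k$ by $\sigma$. Now lemma \ref{lifting}, applied to $P_\lambda$, gives
\[
f_\lambda(\mu)=\sum_dq^d\cdot\#\,\mathfrak{L}^0_d(\bar k)^{\sigma\mathrm{Fr}}.
\]
By the trace formula and smooth proper base change, this is the alternating trace of $\sigma\mathrm{Fr}$ on $\bigoplus_dH^*(\mathfrak{L}^0_{d,\bar\Q},\Q_\ell)(-d)$. Here $\ell\nmid q$ and we have lifted the geometric Frobenius of $k$ to $\mathrm{Gal}(\bar\Q/\Q)$.

Over $\Q$, the Bia{\l}ynicki-Birula decomposition of the ambient smooth quiver variety stratifies $\mathfrak{L}$ by affine space bundles of rank $d$ over the components of $\mathfrak{L}^0_d$, compatibly with $\sigma$. So the trace equals the alternating trace of $\sigma\mathrm{Fr}$ on $H^*(\mathfrak{L}_{\bar\Q},\Q_\ell)$. By lemma \ref{generated} this ring is generated by Chern classes of bundles defined over $\Q$. Hence $\mathrm{Fr}$ acts on $H^{2i}$ as $q^i$, which proves the lemma.
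\end{proof}

\section{Calculating the Zeta Function from the Fibres}\label{final_section}

\subsection{The Fibres as Twining Characters}
Let $\sigma$ act on $\mathfrak{g}$ by permuting the Chevalley generators, and let $\kappa$ be its eigenvalue on the highest root space. Then $\kappa=-1$ if the type is $A_r$ with $r$ even and $\sigma\neq1$, and $\kappa=1$ otherwise \cite[Ch.~7--8]{Kac}. The automorphism $\widehat\sigma$ that permutes the affine Chevalley generators is given by
\[
\widehat\sigma(x\otimes z^m)=\kappa^m\,\sigma(x)\otimes z^m.
\]
It acts on $V$, fixing $\xi_0$. For dominant $\lambda\in Q^\sigma$ the \textit{twining character} of $D(\lambda)$ is $\ch^\sigma D(\lambda):=\sum_\Lambda\tr(\widehat\sigma\,|\,D(\lambda)_\Lambda)\,e^\Lambda$, where the sum is over $\sigma$-invariant weights.

\begin{lemma}\label{twining}
We have:
\[
\ch^\sigma D(\lambda)=\sum_{\mu\in Q^\sigma}\sum_i\kappa^i\,\tr\big(\sigma\,\big|\,H^{2i}(\mathfrak{L}(\lambda,\mu)(\C),\Q)\big)\,e^{\Lambda_0+\mu-(\frac12|\mu|^2+i)\delta}.
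\]
\end{lemma}
\begin{proof}
For $\mu\in Q^\sigma$ the translation by $\mu$ is a product of elements $s_O$. The Tits lift of each $s_O$ commutes with $\widehat\sigma$, by the braid relations. So $\widehat\sigma$ fixes $\xi_\mu$, and its transpose fixes $1\in H^0$. It permutes the generators of lemma \ref{generated} as the geometric action does, apart from a factor $\kappa^m$ on those of degree $2m$. So on $H^{2i}$ the two traces differ by $\kappa^i$. (They are integers, so there is no need to distinguish $\sigma$ from $\sigma^{-1}$.)
\end{proof}

\begin{re}
Write $w\cdot\Lambda=w(\Lambda+\ra)-\ra$ and $\gamma_O=\ra-s_O\ra$. Thus $\gamma_O=\sum_{i\in O}\alpha_i$, except that it is twice this sum when $O$ consists of two adjacent vertices. For a $\sigma$-invariant weight $\Lambda$ and any $i\in O$ we have
\begin{equation}\label{dot}
s_O\cdot\Lambda=\Lambda-(\Lambda+\ra,\alpha_i)\,\gamma_O.
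\end{equation}
The \textit{Demazure operators} are defined by
\[
\mathsf{D}_O\,e^\Lambda:=\frac{e^\Lambda-e^{s_O\cdot\Lambda}}{1-e^{-\gamma_O}}.
\]
The space $D(\lambda)$ is the Demazure module of the translation by $w_0\lambda$, where $w_0$ is the longest element of the finite Weyl group. Let $s_{O_1}\cdots s_{O_l}$ be a reduced expression for this translation in $\Wa^\sigma$. The twining form of the Demazure character formula \cite{KaN,Sagaki} (see \cite[Ch.~8]{Kumar} for $\sigma=1$) states that
\begin{equation}\label{Demazure}
\ch^\sigma D(\lambda)=\mathsf{D}_{O_1}\cdots\mathsf{D}_{O_l}\,e^{\Lambda_0}.
\end{equation}
\end{re}

\subsection{A Weight with Sum One on Every Fibre}
For $w\in\Wa^\sigma$ put $\mu_w:=v_0(w)\delta-v(w)\in Q^\sigma$, so that $w\cdot\Lambda_0=\Lambda_0+\mu_w-v_0(w)\delta$. Since $w$ preserves the norm of $\Lambda_0+\ra$, we have
\begin{equation}\label{norm}
\tfrac12|\mu_w|^2=\tfrac12|v(w)|^2=(\Lambda_0+\ra,v(w))=v_0(w)+\hgt v(w).
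\end{equation}
The weight $\Lambda_0+\ra$ is regular of positive level, so $w$ is determined by $\mu_w$. We define
\[
\phi(\mu):=\begin{cases}\varepsilon(w)\,q^{\hgt v(w)}&\mbox{if $\mu=\mu_w$ for some $w\in\Wa^\sigma$,}\\0&\mbox{otherwise.}\end{cases}
\]

\begin{lemma}\label{sum_one}
For every dominant $\lambda\in Q^\sigma$ we have $\sum_\mu\phi(\mu)f_\lambda(\mu)=1$.
\end{lemma}
\begin{proof}
Define a linear form $\Psi$ on the span of the $e^\Lambda$ with $\Lambda\in\Lambda_0+Q^\sigma+\Z\delta$ by
\[
\Psi(e^{\Lambda})=\varepsilon(w)(\kappa q)^m\qquad\mbox{if }\Lambda=w\cdot\Lambda_0-m\delta,
\]
and $\Psi(e^\Lambda)=0$ for all other $\Lambda$. It satisfies $\Psi(e^{s_O\cdot\Lambda})=-\Psi(e^\Lambda)$. Put $b=(\Lambda+\ra,\alpha_i)$ for $i\in O$. Then
\[
\mathsf{D}_Oe^\Lambda-e^\Lambda=\begin{cases}\phantom{-}\sum_{0<j<b}e^{\Lambda-j\gamma_O}&\mbox{if }b>0,\\-\sum_{b\leq j\leq0}e^{\Lambda-j\gamma_O}&\mbox{if }b\leq0.\end{cases}
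\]
In both cases the dot action of $s_O$ permutes the terms by $j\mapsto b-j$. Hence $\Psi\circ\mathsf{D}_O=\Psi$, and (\ref{Demazure}) gives $\Psi(\ch^\sigma D(\lambda))=1$.

By (\ref{norm}) we have $\Lambda_0+\mu_w-(\frac12|\mu_w|^2+i)\delta=w\cdot\Lambda_0-(\hgt v(w)+i)\delta$. So lemmas \ref{twining} and \ref{fibre_count} turn this equality into
\[
\sum_{w\in\Wa^\sigma}\varepsilon(w)(\kappa q)^{\hgt v(w)}f_\lambda(\mu_w)=1.
\]
It remains to show that $\hgt v(w)$ is even when $\kappa=-1$. We use (\ref{dot}) and induction on the length of $w$. In this type $\gamma_O$ has height $2$ or $4$ for $O\neq\{0\}$. For $O=\{0\}$ the coefficient in (\ref{dot}) is $2-2v_0(w)+v_1(w)+v_r(w)$, which is even because $v_1(w)=v_r(w)$.
\end{proof}

\subsection{Calculation of the Zeta Function}
By lemmas \ref{fibre_lemma} and \ref{sum_one}, the weights $\phi(\mu(N))$ of the perverse ideals over any given ideal of $R$ sum to $1$. Each such fibre is finite, since $D(\lambda)$ is finite-dimensional. Applying lemmas \ref{perverse_ideals}, \ref{total_count} and \ref{tf_count}, and then (\ref{norm}), we obtain:
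\begin{align}
\zeta_R(t)&=\sum_{N\text{ perverse ideal}}\phi(\mu(N))\,t^{n(N)}\notag\\
&=Z_Y(t)\sum_{\mu\in Q^\sigma}\phi(\mu)\,t^{|\mu|^2/2}\label{phi_form}\\
&=Z_Y(t)\sum_{w\in\Wa^\sigma}\varepsilon(w)\,q^{\hgt v(w)}\,t^{v_0(w)+\hgt v(w)}.\notag
\end{align}
The last sum is $\Theta(q,t)$, so theorem \ref{thmA} is proved. \qed

\section{Appendix}\label{appendix}

\subsection{Euler Characteristics in Positive Characteristic}
By Artin's classification \cite{Artin_p}, a rational double point over an algebraically closed field of characteristic $p$ is defined over a finite field. We enlarge this field so that $\sigma=1$. Theorem \ref{thmA} then counts the points of $\Hilb^n$ over every finite extension by a single polynomial in $q$. By the trace formula the Euler characteristic is the value of this polynomial at $q=1$. In view of (\ref{phi_form}), corollary \ref{corB} follows by applying the next lemma to the sums $\sum_{|\mu|^2=2n}e^\mu$.

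\begin{lemma}
Let $\sigma=1$ and $q=1$. The linear forms $e^\mu\mapsto\phi(\mu)$ and $e^\mu\mapsto\exp\big(2\pi i(\rho,\mu)/(h+1)\big)$ agree on the Weyl-invariant elements of $\Z[Q]$.
\end{lemma}
\begin{proof}
It is enough to consider the irreducible character $\chi_\nu$ of highest weight $\nu\in Q$. It is obtained from $e^\nu$ by Demazure operators, so by the proof of lemma \ref{sum_one} the first form sends it to $\phi(\nu)$. By Weyl's formula the second sends it to
\[
\prod_{\alpha>0}\frac{\sin\big(\pi(\nu+\rho,\alpha)/(h+1)\big)}{\sin\big(\pi(\rho,\alpha)/(h+1)\big)}.
\]
Regard both as functions of $\nu\in Q$, identified with $\Lambda_0+\nu$ modulo $\delta$. Both are anti-invariant under the dot action of $\Wa$ and equal $1$ at $\nu=0$. The only dominant weight of this form is $\Lambda_0$. So every other orbit contains a point fixed by a reflection, and both functions vanish on it.
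\end{proof}

\subsection{Weierstrass Equations over $\Z$}
Let $\mathcal{X}=\Spec\Z[x,y]/(f)$. By the Chinese remainder theorem, the Dirichlet series of corollary \ref{corC} is the product over closed points $P\in\mathcal{X}$ of the series $\zeta_{\widehat\O_P}(q_P^{-s})$, where $q_P$ is the size of the residue field. By (\ref{Lustig}) and theorem \ref{thmA}, every closed point contributes $\prod_{m>0}(1-q_P^{m-1-ms})^{-1}$. The product of these contributions is
\[
\prod_{m>0}\zeta_{\mathcal{X}}(ms-m+1),\qquad\mbox{where}\qquad\zeta_{\mathcal{X}}(s)=\frac{\zeta(s-1)}{L(C,s)}
\]
is the Hasse-Weil zeta function. The singular point over $p$ has residue field $\F_p$, and theorem \ref{thmA} gives its additional factor. This proves the formula.

By (\ref{norm}), the term of $\Theta(q,t)$ indexed by $w$ has absolute value at most $|qt|^{|\mu_w|^2/2}$. So the finitely many additional factors are holomorphic for $\mathrm{Re}(s)>1$. They are positive at $s=2$, because the local zeta functions have non-negative coefficients. After removing $\zeta(s-1)$, the rest of the product converges absolutely and does not vanish for $\mathrm{Re}(s)>3/2$. Hence the only pole in this half-plane is a simple pole at $s=2$, and the Wiener-Ikehara theorem completes the proof of corollary \ref{corC}.

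\begin{thebibliography}{99}

\bibitem{Artin_rat} M. Artin, \textit{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).

\bibitem{Artin_p} M. Artin, \textit{Coverings of the rational double points in characteristic $p$}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977.

\bibitem{Bridgeland_flops} T. Bridgeland, \textit{Flops and derived categories}, Invent. Math. 147 (2002).

\bibitem{Bridgeland_Hall} T. Bridgeland, \textit{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011).

\bibitem{Calabrese} J. Calabrese, \textit{Donaldson-Thomas invariants and flops}, J. Reine Angew. Math. 716 (2016).

\bibitem{CF} I. Cherednik and B. Feigin, \textit{Rogers-Ramanujan type identities and Nil-DAHA}, Adv. Math. 248 (2013).

\bibitem{Conrad} B. Conrad, \textit{Minimal models for elliptic curves}, lecture notes.

\bibitem{DS} R. Dijkgraaf and P. Su{\l}kowski, \textit{Instantons on ALE spaces and orbifold partitions}, J. High Energy Phys. (2008), no.~3.

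\bibitem{EE} P. Etingof and C.-H. Eu, \textit{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. 14 (2007).

\bibitem{FL} G. Fourier and P. Littelmann, \textit{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007).

\bibitem{FK} I. Frenkel and V. Kac, \textit{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. 62 (1980).

\bibitem{GNS} \'A. Gyenge, A. N\'emethi and B. Szendr\H{o}i, \textit{Euler characteristics of Hilbert schemes of points on simple surface singularities}, Eur. J. Math. 4 (2018), arXiv:1512.06848.

\bibitem{Iarrobino} A. Iarrobino, \textit{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 188 (1977).

\bibitem{Kac} V. Kac, \textit{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{KaN} M. Kaneda and S. Naito, \textit{A twining character formula for Demazure modules}, Transform. Groups 7 (2002).

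\bibitem{KN} R. Kodera and K. Naoi, \textit{Loewy series of Weyl modules and the Poincar\'e polynomials of quiver varieties}, Publ. Res. Inst. Math. Sci. 48 (2012).

\bibitem{Kumar} S. Kumar, \textit{Kac-Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem{Lipman} J. Lipman, \textit{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem{Liu} Q. Liu, \textit{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{Lustig} G. Lustig, \textit{\"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit}, Math. Nachr. 14 (1955).

\bibitem{Nak_KM} H. Nakajima, \textit{Quiver varieties and Kac-Moody algebras}, Duke Math. J. 91 (1998).

\bibitem{Nak} H. Nakajima, \textit{Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras}, Kyoto J. Math. 61 (2021).

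\bibitem{Sagaki} D. Sagaki, \textit{Crystal bases, path models, and a twining character formula for Demazure modules}, Publ. Res. Inst. Math. Sci. 38 (2002).

\bibitem{ST} A. Savage and P. Tingley, \textit{Quiver Grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. 251 (2011).

\bibitem{Toda} Y. Toda, \textit{S-duality for surfaces with $A_n$-type singularities}, Math. Ann. 363 (2015).

\bibitem{VdB} M. Van den Bergh, \textit{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

\bibitem{Varagnolo} M. Varagnolo, \textit{Quiver varieties and Yangians}, Lett. Math. Phys. 53 (2000).

\end{thebibliography}

\end{document}
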